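\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Random minimax trees and arbitrary edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value $V_n$ of the $n$-round minimax game on a regular tree with independent and
identically distributed edge weights. We show that for every law of the weights, with no moment or
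regularity assumption, there is a finite constant $\gamma$ such that $V_n-n\gamma$ is almost surely
bounded. If $\gamma/2$ is not a rational affine combination of atoms of this law, in particular if
there are no atoms, then $V_n-n\gamma$ converges almost surely, up to rounding in the lattice case.
The limit is distributed according to a travelling wave. An example shows that convergence can fail
without the arithmetic condition, even for a law with an absolutely continuous component.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two players move a token down a tree in which every vertex has $b\geq2$ children. The edges carry
independent and identically distributed (iid) real weights with law $\mu$, and all weights are known
to both players. The token starts at the root and the players take turns in pushing it to a child of
its current position. After $n$ rounds, that is after $2n$ moves, the second player pays the first
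one the total weight of the traversed edges. We write $V_n$ for the payoff under optimal play. In
other words, $V_n$ is the alternating maximum and minimum of the positions of a branching random
walk. \medskip

Random game trees were introduced to understand minimax search. In the model of Pearl~\cite{pearl}
the payoffs at the leaves are iid; see~\cite{akdn,ms} for its limit theory. The model above, in which
related positions have correlated payoffs, is known as the incremental model. It was used by
Nau~\cite{nau} in his study of when a deeper search leads to better decisions, and its probabilistic
analysis goes back to Devroye and Kamoun~\cite{dk}. The basic problem is to determine the size and
the limiting behaviour of the fluctuations of $V_n$. In the present article we determine their size
for all $\mu$, and we find their limit unless the speed of $V_n$ is arithmetically related to the
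atoms of $\mu$. To put this in context we first recall what is known. \medskip

If both players maximise, the payoff is the rightmost position of a branching random walk, and its
behaviour is dictated by the tail of $\mu$. For light tails it grows linearly with a logarithmic
correction~\cite{aidekon}. For heavy tails it is produced by one exceptionally large weight and grows
polynomially~\cite{gantert} or exponentially~\cite{durrett} fast. \medskip

For the two-player game, Devroye and Kamoun~\cite{dk} proved the law of large numbers
\begin{equation*}
  V_n/n\to\gamma
\end{equation*}
for a class of weights which includes the bounded ones. They also showed that for Bernoulli weights
$\gamma$ is a continuous function of the parameter which has flat pieces. Fluctuations were studied
recently by Angel, Ray and Spinka~\cite{ars} for weights uniform on $\{-1,1\}$, where $\gamma=0$.
They proved that $V_n$ is tight for $b\geq2$, converges in law for $b\geq 3$ and converges almost
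surely for $b\geq15$. Their arguments use the particular law of the weights, through symmetry,
a Peierls estimate and interval arithmetic. \medskip

On the analytic side, the law of $V_n$ solves a bistable recursion closely related to
\begin{equation*}
  u_{n+1}=g(\mu*u_n).
\end{equation*}
For such recursions convergence to a travelling wave is known when $\mu$ has a sufficiently regular
density with light tails~\cite{lui}. Kriechbaum, Ryzhik and Zeitouni~\cite{krz} obtain it for voting
models on branching random walks whose steps have a continuous, compactly supported density. For
rougher kernels there are results on the existence of waves and on their
speed~\cite{cf98,cf04,yagisita,fz}, and lattice kernels are known to produce mode
locking~\cite{cav}. These results concern distribution functions and not the paths of the sequence
$\{V_n\}$. \medskip

Our first result shows that the tail of $\mu$ has no influence on the order of growth of $V_n$ or of
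its fluctuations. For every $\mu$, including laws with slowly varying tails, there is a finite
$\gamma$ such that
\begin{equation*}
  \sup_n|V_n-n\gamma|<\infty\qquad\text{a.s.}
\end{equation*}
Thus there is no logarithmic correction, and large weights do not accelerate the value, because the
opponent can steer away from them. Our second result is that
\begin{equation*}
  V_n-n\gamma
\end{equation*}
converges almost surely whenever $\mu$ has no atoms. More generally, we only need to exclude a
resonance between $\gamma$ and the atoms of $\mu$. For integer weights this means that $\gamma$ is
irrational, and then $V_n$ is asymptotically the rounding of $n\gamma$ plus a random shift. \medskip

Section~\ref{sec:main} contains the definitions and the main results, Theorems~\ref{thm:general},
\ref{thm:nonlattice} and~\ref{thm:lattice}. In Section~\ref{sec:waves} we construct a travelling wave
and prove the stability estimates, which are then applied in Section~\ref{sec:proofs}. All functions
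are assumed to be Borel measurable. We write $\mu*z(x)=\int z(x-y)\,\mu(\mathrm dy)$, and by the tail
of a random variable $Y$ we mean the function $x\mapsto\PP[Y>x]$.

\section{Main results}\label{sec:main}

Fix an integer $b\geq2$ and a probability measure $\mu$ on $\RR$. The vertices of the tree are the
finite words $v$ over $\{1,\ldots,b\}$. The root is the empty word $\emptyset$, the length of $v$ is
$|v|$, and the children of $v$ are $v1,\ldots,vb$. Let $\{X_v\}_{v\neq\emptyset}$ be iid copies of a
random variable $X$ with law $\mu$. Given terminal payoffs $\xi=\{\xi_v\}$, put $R(v)=\xi_v$ for
$|v|=2n$ and, for $|v|<2n$,
\begin{equation*}
  R(v)=\begin{cases}
    \max_{i\leq b}\,(X_{vi}+R(vi)), & |v|\text{ even},\\
    \min_{i\leq b}\,(X_{vi}+R(vi)), & |v|\text{ odd}.
  \end{cases}
\end{equation*}
We denote $R(\emptyset)$ by $\Phi_n(\xi)$. The value of the game is $V_n=\Phi_n(0)$. \medskip

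For $z\colon\RR\to[0,1]$ define
\begin{equation*}
  Az=(\mu*z)^b,\qquad Bz=1-(1-\mu*z)^b,\qquad Tz=B(Az).
\end{equation*}
If the terminal payoffs are iid with tail $u_0$ and independent of the weights, then $\Phi_n(\xi)$
has tail $T^nu_0$.

\begin{df}
A travelling wave with speed $\gamma$ is the tail $\ph$ of a real random variable such that
$T\ph=\ph(\cdot-\gamma)$.
\end{df}

The first theorem requires no assumption at all.

\begin{thm}[The general case]\label{thm:general}
For every $b\geq2$ and every $\mu$ there are constants $\gamma\in\RR$ and $c_0<\infty$ such that,
almost surely, the sequence $\{V_n-n\gamma\}$ is bounded and
\begin{equation*}
  \limsup_{n\to\infty}\,(V_n-n\gamma)-\liminf_{n\to\infty}\,(V_n-n\gamma)\leq c_0 .
\end{equation*}
Travelling waves exist, and all of them have speed $\gamma$.
\end{thm}

To obtain a limit we compare $\gamma/2$, the average gain per move, with the atoms of $\mu$.

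\begin{assumption}\label{as:nr}
The number $\gamma/2$ cannot be written as a finite sum $\sum_iq_ia_i$, where the $a_i$ are atoms of
$\mu$ and the $q_i$ are rational numbers with $\sum_iq_i=1$.
\end{assumption}

The assumption holds automatically if $\mu$ has no atoms. In general it excludes a countable set of
speeds. We call $\mu$ non-lattice if it is not concentrated on any set $y+h\ZZ$ with $y\in\RR$ and
$h>0$.

\begin{thm}[The non-lattice case]\label{thm:nonlattice}
Let $\mu$ be non-lattice and let Assumption~\ref{as:nr} hold. Then
\begin{equation*}
  V_n-n\gamma\to V_\infty\qquad\text{a.s.}
\end{equation*}
for a real random variable $V_\infty$. Its tail is a strictly decreasing travelling wave, and every
travelling wave is a translate of it. Moreover, if $\{\xi_v\}$ are iid real random variables
independent of the weights, then $\Phi_n(\xi)-n\gamma\to V_\infty+s$ a.s.\ for a deterministic
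constant $s$.
\end{thm}

In the terminology of~\cite{ab}, the recursive tree process attached to the wave is therefore
endogenous. The theorem also describes the effect of a deep search. Let $\mu$ be atomless, and think
of $\xi_v$ as the error made in evaluating the position $v$. By Theorem~\ref{thm:nonlattice} applied
to the subtrees at depth two, the score of the first move $i$, minus $(n-1)\gamma$, converges almost
surely to
\begin{equation*}
  X_i+\min_{j\leq b}\big(X_{ij}+V_\infty^{(ij)}\big)+s ,
\end{equation*}
where $V_\infty^{(ij)}$ is the limit for the subtree rooted at $ij$. These $b$ numbers are almost
surely distinct. Hence the move selected by a search of depth $2n$ is eventually constant, and it is
the same with and without the errors. \medskip

We turn to lattice weights. After an affine change of scale we may suppose that $\mu$ is concentrated
on $\ZZ$ and that the differences of its atoms generate $\ZZ$. Assumption~\ref{as:nr} then says that
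$\gamma$ is irrational. By the continuity result of~\cite{dk}, this is the case for Bernoulli weights
with uncountably many parameters.

\begin{thm}[The lattice case]\label{thm:lattice}
Let $\mu$ be concentrated on $\ZZ$, let the differences of its atoms generate $\ZZ$, and let $\gamma$
be irrational. Then there is a random variable $V_\infty$, whose tail is a strictly decreasing
travelling wave, such that almost surely, for every $\eta>0$ and all sufficiently large $n$,
\begin{equation*}
  \lceil V_\infty+n\gamma-\eta\rceil\leq V_n\leq\lceil V_\infty+n\gamma+\eta\rceil .
\end{equation*}
\end{thm}

Since $\gamma$ is irrational, these inequalities determine $V_\infty$ as a function of the weights.
One might expect that Assumption~\ref{as:nr} is superfluous for non-lattice laws, as it would be for
sums of iid random variables. This is not so.

\begin{prop}[A resonant example]\label{prop:example}
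Let $b$ be sufficiently large and let $\mu=(1-b^{-8})\mu_0+b^{-8}\mu_1$, where $\mu_0$ is the
Bernoulli law with parameter $(\log b)/b$ and $\mu_1$ is the standard normal law. Then there is no
sequence $\{a_n\}$ for which $V_n-a_n$ converges in law to a real random variable.
\end{prop}

We do not decide for which resonant laws convergence holds. The weights of~\cite{ars} are resonant,
and for them our contribution is only the almost sure bound in Theorem~\ref{thm:general}. \medskip

The proofs have four steps. We first construct a travelling wave $\ph$, following the rescaling
scheme of Yagisita~\cite{yagisita} and Fang and Zhao~\cite{fz}. Next we trap the solution between
translates of $\ph$. The classical method of Fife and McLeod~\cite{fm}, see also Chen~\cite{chen},
absorbs an error by a small shift and needs a lower bound on $|\ph'|$. No such bound is available
here, as $\ph$ may be a pure jump function. Instead we use that an error survives far from the front
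only if many siblings behave atypically, so that it decays faster than a margin gained near the
front. In the third step we slide the two translates together. Here Assumption~\ref{as:nr} prevents
the large jumps of $\ph$ from feeding one another. Finally we pass from laws to paths by a bivariate
recursion in the spirit of~\cite{ab}. It shows that the probability that two games played with the
same weights disagree by a fixed margin decays exponentially.

\section{Travelling wave estimates}\label{sec:waves}

We start with elementary properties of $T$. It preserves the pointwise order and commutes with
translations. For $z,z'\colon\RR\to[0,1]$ we have
\begin{equation}\label{eq:linear}
  Tz-Tz'=\cL_{z,z'}(z-z'),\qquad \cL_{z,z'}f=\beta\cdot\mu*\big(\alpha\cdot\mu*f\big),
\end{equation}
where
\begin{equation*}
  \alpha=\sum_{j=0}^{b-1}(\mu*z)^j(\mu*z')^{b-1-j},\qquad
  \beta=\sum_{j=0}^{b-1}(1-\mu*Az)^j(1-\mu*Az')^{b-1-j}.
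\end{equation*}
Let $S_k$ denote a sum of $2k$ independent copies of $X$. Since $0\leq\alpha,\beta\leq b$,
\begin{equation}\label{eq:lip}
  |T^kz(x)-T^kz'(x)|\leq b^{2k}\,\EE\big[|z-z'|(x-S_k)\big].
\end{equation}
On constants $T$ acts as $g(u)=1-(1-u^b)^b$. The derivative $g'(u)=b^2[u(1-u^b)]^{b-1}$ vanishes at
$0$ and $1$, and it is first strictly increasing and then strictly decreasing. Hence $g$ has exactly
one fixed point $\theta\in(0,1)$, and
\begin{equation*}
  g'(\theta)>1,\qquad g(u)<u\ \text{ on }(0,\theta),\qquad g(u)>u\ \text{ on }(\theta,1).
\end{equation*}

\subsection{Existence of a wave}

The next lemma will rule out waves that stop at the unstable level $\theta$.

\begin{lem}\label{lem:half}
Let $Z$ be a bounded, non-constant random variable. Let $d\colon\RR\to[0,1]$ be non-increasing and
not identically zero, and suppose that
\begin{equation*}
  d(x)\geq\rho(x)\,\EE[d(x-Z)],\qquad x\in\RR,
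\end{equation*}
where $\rho>0$ and $\liminf_{x\to\infty}\rho(x)>1$. Then $\EE[Z]<0$.
\end{lem}

\begin{proof}
Suppose that $\EE[Z]\geq0$. Then $\PP[Z\geq\delta]>0$ for some $\delta>0$, and
$d(x+\delta)\geq\rho(x+\delta)\PP[Z\geq\delta]d(x)$. Thus $d>0$ everywhere. Choose $x_0$ and
$\rho_0>1$ with $\rho\geq\rho_0$ on $[x_0,\infty)$. Start a random walk with steps distributed as $-Z$
at $x>x_0$, and let $\tau$ be the first time at which it is below $x_0$. Then $\tau<\infty$ a.s.\ and
$\tau\geq(x-x_0)/\|Z\|_\infty$. Iterating the hypothesis up to time $\tau\wedge j$ and letting
$j\to\infty$ gives
\begin{equation*}
  1\geq d(x)\geq\rho_0^{(x-x_0)/\|Z\|_\infty}d(x_0),
\end{equation*}
which is false for large $x$.
\end{proof}

\begin{prop}\label{prop:wave}
For every $\mu$ there exists a travelling wave.
\end{prop}

\begin{proof}
If $\mu$ is a point mass, take $\ind_{(-\infty,0)}$. Assume from now on that it is not. Let $\cU$ be
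the set of right-continuous, non-increasing functions $\RR\to[0,1]$. These are the tails of the laws
on $[-\infty,\infty]$. The set $\cU$ is compact for weak convergence of these laws, $T$ is continuous
on $\cU$, and $Tu(\pm\infty)=g(u(\pm\infty))$.

Fix $0<\eps<h^-<\theta<h^+<1-\eps$ and put
\begin{equation*}
  \overline u=\max\{\ind_{(-\infty,0)},\eps\},\qquad \underline u=(1-\eps)\ind_{(-\infty,0)} .
\end{equation*}
As $g(\eps)<\eps$ and $g(1-\eps)>1-\eps$, there is $K>0$ with $T\overline u\leq\overline u(\cdot-K)$
and $T\underline u\geq\underline u(\cdot+K)$. For $\kappa>1$ let $T_\kappa u(x)=Tu(\kappa x)$ and
$\ell=K/(\kappa-1)$. Then $T_\kappa$ maps $\overline u(\cdot-\ell)$ below itself and
$\underline u(\cdot+\ell)$ above itself. The iterates of the latter function therefore increase to a
fixed point $\ph_\kappa\in\cU$ of $T_\kappa$ with
\begin{equation*}
  \underline u(\cdot+\ell)\leq\ph_\kappa\leq\overline u(\cdot-\ell).
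\end{equation*}
Let $a_\kappa^\pm=\inf\{x:\ph_\kappa(x)\leq h^\pm\}$, so that
$-\ell\leq a^+_\kappa\leq a^-_\kappa\leq\ell$. The functions
$\ph_\kappa^\pm=\ph_\kappa(a_\kappa^\pm+\cdot)$ satisfy
\begin{equation*}
  \ph^\pm_\kappa(x)=T\ph_\kappa^\pm(\kappa x+c_\kappa^\pm),\qquad
  c_\kappa^\pm=(\kappa-1)a_\kappa^\pm\in[-K,K].
\end{equation*}
Passing to the limit along a sequence $\kappa\downarrow1$, we obtain $\ph^\pm\in\cU$ and numbers
$c^+\leq c^-$ such that $\ph^\pm=T\ph^\pm(\cdot+c^\pm)$. Moreover $\ph^\pm\geq h^\pm$ on $(-\infty,0)$
and $\ph^\pm\leq h^\pm$ on $(0,\infty)$. The limits of $\ph^\pm$ at infinity are fixed points of $g$,
so $\ph^+(-\infty)=1$ and $\ph^-(+\infty)=0$. Hence one of the two functions is a travelling wave,
unless
\begin{equation}\label{eq:halves}
  \ph^+(+\infty)=\theta=\ph^-(-\infty).
\end{equation}

Assume~\eqref{eq:halves}. Choose $r$ so large that $g'(\theta)\mu([-r,r])^2>1$ and that the
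restriction of $\mu$ to $[-r,r]$ is not concentrated at one point. Let $Y$ be the sum of two
independent copies of $X$, each conditioned to lie in $[-r,r]$. Apply~\eqref{eq:linear} with $z=\ph^+$
and $z'=\theta$. The coefficients $\alpha,\beta$ are bounded away from zero, and their limits at
$+\infty$ have product $g'(\theta)$. Discarding the weights outside $[-r,r]$, we see that
$d=\ph^+-\theta$ satisfies the hypothesis of Lemma~\ref{lem:half} with $Z=Y-c^+$. In the same way
$d(x)=\theta-\ph^-(-x)$ satisfies it with $Z=c^--Y$. Thus $c^-<\EE[Y]<c^+$, which contradicts
$c^+\leq c^-$.
\end{proof}

\subsection{The moving frame}

Fix any travelling wave $\ph$ and let $\gamma$ be its speed. From now until the end of
Section~\ref{sec:nonres} we subtract $\gamma/2$ from all weights, keeping the notation $X$, $\mu$,
$T$, $S_k$, $V_n$ for the new objects. Thus $V_n$ stands for the former $V_n-n\gamma$, and
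\begin{equation*}
  T\ph=\ph .
\end{equation*}
Assumption~\ref{as:nr} now says that $0$ is not a rational affine combination of atoms of $\mu$. Put
$\psi=A\ph$ and $\ph_s=\ph(\cdot-s)$.

By Kolmogorov's extension theorem we may enlarge the probability space by random variables $W_v$, for
$|v|$ even, with the following property. For every $n$ the family $\{W_v\}_{|v|=2n}$ is iid with tail
$\ph$, it is independent of $\{X_v\}_{|v|\leq2n}$, and
\begin{equation*}
  W:=W_\emptyset=\Phi_n(\{W_v\}).
\end{equation*}
We first dispose of weights of one sign.

\begin{lem}\label{lem:onesided}
If $X\geq0$ a.s.\ or $X\leq0$ a.s., then $V_n$ converges a.s.\ to a finite limit and $\mu$ has an atom
at $0$.
\end{lem}

\begin{proof}
Let $X\geq0$. Then $\mu*z\geq z$ for non-increasing $z$, so $\ph=T\ph\geq g\circ\ph$. Hence $\ph$
takes no value in $(\theta,1)$. It follows that there is $w_0\in\RR$ with $W\geq w_0$ a.s.\ and
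$\PP[W=w_0]>0$. The sequence $V_n$ is non-decreasing and $V_n+w_0\leq\Phi_n(\{W_v\})=W$, so it has a
finite limit. Since $W=X_i+X_{ij}+W_{ij}$ for some $i,j$, the event $W=w_0$ forces one of the $X_i$ to
vanish. If $X\leq0$, then $\ph\leq g\circ\ph$ takes no value in $(0,\theta)$, and the same argument
applies to the upper endpoint of the support of $W$.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{eq:twosided}
  \PP[X>0]>0\quad\text{and}\quad\PP[X<0]>0 .
\end{equation}
By Lemma~\ref{lem:onesided} this is a consequence of Assumption~\ref{as:nr}.

\begin{lem}\label{lem:support}
We have $0<\ph<1$ on $\RR$. Under Assumption~\ref{as:nr} the function $\ph$ is strictly decreasing.
\end{lem}

\begin{proof}
Let $y,y'\in\supp\mu$ and $w\in\supp W$. With positive probability all $X_i$ are close to $y$, all
$X_{ij}$ are close to $y'$ and all $W_{ij}$ are close to $w$. Thus $w+y+y'\in\supp W$. So $\supp W$ is
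invariant under adding elements of the closed semigroup generated by $\supp S_1$. This semigroup
contains numbers of both signs, which gives the first claim. It also implies that the semigroup is a
group, so it equals $\RR$ or $h\ZZ$ for some $h>0$. In the second case $\mu$ has atoms $y_1<0<y_2$
with a rational ratio, and $0$ is a rational affine combination of them. Under
Assumption~\ref{as:nr} we therefore have $\supp W=\RR$.
\end{proof}

Consider the positive linear operator
\begin{equation*}
  \cL f=(1-\mu*\psi)^{b-1}\cdot\mu*\big((\mu*\ph)^{b-1}\cdot\mu*f\big).
\end{equation*}
By Lemma~\ref{lem:support} its two coefficients are bounded away from zero on bounded sets. For every
$z$ and every $f\geq0$ we have $\cL_{z,\ph}f\geq\cL f$, and also $\cL_{z,\ph}1\leq b^2$. So
by~\eqref{eq:linear}, for a sign $\sigma\in\{+,-\}$, a function $f\geq0$ and a constant $e\geq0$,
\begin{equation}\label{eq:propagate}
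  \sigma(\ph-z)\geq f-e\quad\Longrightarrow\quad\sigma(\ph-T^kz)\geq\cL^kf-b^{2k}e .
\end{equation}

In the setting of Theorem~\ref{thm:lattice} we put $G=\ZZ$, and otherwise $G=\RR$. Let
$G_n=G-n\gamma$. Then $S_n\in G_n$, and the values of $T^nz$ on $x_0+G_n$ depend only on the values of
$z$ on $x_0+G$.

\begin{lem}\label{lem:spread}
There are an interval $C=[-a,a]$ and $\lambda\in(0,1/2]$ with the following properties.
\begin{enumerate}
\item[(i)] $\cL\ind_C\geq2\lambda\ind_C$, and for every bounded interval $J$ there are $k\geq1$ and
$c_J>0$ such that $\cL^k\ind_C\geq c_J\ind_J$.
\item[(ii)] Let $\mu$ be non-lattice or let $G=\ZZ$. For all $h,M>0$ there are $k\geq1$ and $c_1>0$
such that $\cL^k\ind_I\geq c_1$ on $C\cap(x_0+G_k)$, for every closed interval $I\subseteq[-M,M]$ of
length $h$ and every $x_0\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $0<\delta<a$ such that $\mu$ charges both $[\delta/2,a/2]$ and $[-a/2,-\delta/2]$. Let
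$r\geq a$. If $x\in[0,r+\delta]$ and $y,y'\in[\delta/2,a/2]$, then $x-y-y'\in[-r,r]$. The same holds
with the signs reversed. Hence $\cL\ind_{[-r,r]}$ is bounded away from zero on
$[-r-\delta,r+\delta]$, and (i) follows by iteration.

For (ii) let $M'=M+a$. It suffices to find $k$ such that $\supp S_k$ is $h/4$-dense in $[-M',M']$ in
the non-lattice case, and contains $G_k\cap[-M',M']$ if $G=\ZZ$. Indeed, finitely many points of the
support then suffice. So for some $r$ the probability that $x-S_k\in I$ while all $2k$ summands lie in
$[-r,r]$ is bounded away from zero, uniformly in $I$, $x_0$ and $x\in C\cap(x_0+G_k)$. On this event
the coefficients of $\cL$ are evaluated only in a fixed bounded set.

The group generated by the differences of points of $\supp\mu$ contains some $\eta\in(0,h/4)$ in the
non-lattice case, and it contains $\eta=1$ if $G=\ZZ$. We can write $\eta=p'-p$ with
$p,p'\in\supp S_j$ for some $j$. Then $\supp S_{jm}$ contains the progression
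$\{mp+i\eta:0\leq i\leq m\}$. Take $y_-<0<y_+$ in $\supp S_1$, and take $m$ with
$m\eta\geq2M'+y_+-y_-$. The set $\supp S_{jm+k'}$ contains the translates of this progression by
$iy_++(k'-i)y_-$ for $0\leq i\leq k'$. For large $k'$ one of these translates starts to the left of
$-M'$ and ends to the right of $M'$.
\end{proof}

\subsection{Stability of the wave}

The next lemma is the main estimate. It states that a margin on $C$ compensates a small error on the
whole line, for all times and without any shift of the wave.

\begin{lem}\label{lem:trap}
For every $t>0$ there is $\eps>0$ such that the following holds for both signs $\sigma$ and all
$z\colon\RR\to[0,1]$. If $\sigma(\ph-z)\geq-\eps$ on $\RR$ and $\sigma(\ph-z)\geq t$ on $C$, then
\begin{equation*}
  \sigma(\ph-T^nz)\geq-\lambda^n\qquad\text{on }\RR\text{ for all }n\geq0 .
\end{equation*}
\end{lem}

\begin{proof}
Suppose that $z'\colon\RR\to[0,1]$ and $|z'-\ph|\leq e$. As $b\geq2$, the coefficients of
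$\cL_{z',\ph}$ satisfy $\alpha\leq b(\mu*\ph+e)$ and $\beta\leq b(1-\mu*\psi+be)$. Hence
\begin{equation*}
  \cL_{z',\ph}1\leq b^2\min\{\mu*\mu*\ph+e,\ 1-\mu*\psi+be\}.
\end{equation*}
The function $\mu*\mu*\ph$ vanishes at $+\infty$ and $1-\mu*\psi$ vanishes at $-\infty$. So there are
a bounded interval $J$ and $e_0\in(0,1]$ such that
\begin{equation}\label{eq:far}
  |z'-\ph|\leq e\leq e_0\quad\Longrightarrow\quad|Tz'-\ph|\leq\lambda e\ \text{ outside }J .
\end{equation}
Take $k$ and $c_J$ from Lemma~\ref{lem:spread}(i). Choose $\eta\in(0,e_0]$ with $b^2\eta\leq\lambda t$
and $b^{2k}\eta\leq c_Jt$, and put $\eps=\eta(\lambda/b^2)^k$. We prove by induction that
$D_n=\sigma(\ph-T^nz)$ satisfies
\begin{equation}\label{eq:induction}
  D_n\geq-\eta\lambda^n\ \text{ on }\RR,\qquad D_n\geq t\lambda^n\ \text{ on }C .
\end{equation}
This is clear for $n=0$. Assume that it holds up to time $n$. Then
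$D_m\geq\lambda^m(t\ind_C-\eta)$ for $m\leq n$, and~\eqref{eq:propagate} gives
\begin{equation*}
  D_{n+1}\geq\lambda^n(2\lambda t-b^2\eta)\geq t\lambda^{n+1}\qquad\text{on }C .
\end{equation*}
It remains to check the first bound in~\eqref{eq:induction}. If $n+1\leq k$, then
$D_{n+1}\geq-b^{2k}\eps=-\eta\lambda^k$ by~\eqref{eq:propagate}, which is enough. Let $n+1>k$.
Applying~\eqref{eq:propagate} from time $n+1-k$, we get
\begin{equation*}
  D_{n+1}\geq\lambda^{n+1-k}(c_Jt-b^{2k}\eta)\geq0\qquad\text{on }J .
\end{equation*}
Finally let $z'$ be the function $\ph+\sigma\eta\lambda^n$ truncated to $[0,1]$. Then
$\sigma(z'-T^nz)\geq0$. By the monotonicity of $T$ and~\eqref{eq:far},
\begin{equation*}
  D_{n+1}\geq\sigma(\ph-Tz')\geq-\eta\lambda^{n+1}\qquad\text{outside }J .\qedhere
\end{equation*}
\end{proof}

We will also need a version in which the margin is available only on a short interval.

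\begin{lem}\label{lem:trap2}
Let $\mu$ be non-lattice or let $G=\ZZ$. For all $t,h,M>0$ there are $\eps,c_2>0$ with the following
property. Let $|s|\leq M$, let $I\subseteq[-M,M]$ be a closed interval of length $h$, let $x_0\in I$,
and let $z\colon\RR\to[0,1]$. If, for a sign $\sigma$,
\begin{equation*}
  \sigma(\ph_s-z)\geq-\eps\ \text{ on }x_0+G,\qquad\sigma(\ph_s-z)\geq t\ \text{ on }I\cap(x_0+G),
\end{equation*}
then $\sigma(\ph_s-T^nz)\geq-c_2\lambda^n$ on $x_0+G_n$ for all $n\geq 0$.
\end{lem}

\begin{proof}
After a translation, and with $M$ doubled, we may take $s=0$. Outside $x_0+G$ redefine $z$ to be $0$
if $\sigma=+$ and $1$ if $\sigma=-$. This does not change $T^nz$ on $x_0+G_n$, and outside that set
$T^nz$ equals $0$, respectively $1$. Take $k$ and $c_1$ from Lemma~\ref{lem:spread}(ii).
By~\eqref{eq:propagate}, $\sigma(\ph-T^kz)\geq-b^{2k}\eps$ on $\RR$. If $b^{2k}\eps\leq c_1t/2$, then
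also
\begin{equation*}
  \sigma(\ph-T^kz)\geq\min\{c_1t/2,\ \ph(a),\ 1-\ph(-a)\}\qquad\text{on }C .
\end{equation*}
For small $\eps$ Lemma~\ref{lem:trap} therefore applies to $T^kz$, and the claim holds with
$c_2=\lambda^{-k}$.
\end{proof}

The last estimate compares two games played with the same weights. We call $c>0$ \emph{admissible} if
$\ph-\ph(\cdot+c)$ is bounded away from zero on every bounded interval. All large $c$ are admissible.
Indeed, $\ph-\ph(\cdot+c)\geq\ph(a)-\ph(c-a)>0$ on $C$ for large $c$, and we can
apply~\eqref{eq:propagate} and Lemma~\ref{lem:spread}(i) to the fixed point $z=\ph(\cdot+c)$ of $T$.
If $\ph$ is strictly decreasing, then every $c>0$ is admissible.

\begin{lem}\label{lem:couple}
Let $U_n=\Phi_n(\xi)$ and $U_n'=\Phi_n(\xi')$. Assume that for each $n$ the pairs
$\{(\xi_v,\xi'_v)\}_{|v|=2n}$ are iid, are independent of $\{X_v\}_{|v|\leq 2n}$, and have a law which
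does not depend on $n$. Let $c$ be admissible, let $y\in\RR$ and put $\Lambda_n=y+G_n$. Suppose that,
uniformly in $x\in\Lambda_n$,
\begin{equation*}
  \PP[U_n>x+c]\leq\ph(x+c)+o(1),\qquad\PP[U_n'>x]\geq\ph(x)-o(1).
\end{equation*}
Then $\sup_{x\in\Lambda_n}\PP[U_n>x+c,\ U'_n\leq x]$ tends to zero exponentially fast.
\end{lem}

\begin{proof}
Let $u_n,u_n'$ be the tails of $U_n,U'_n$, and let $p_n(x)=\PP[U_n>x+c,\ U_n'\leq x]$. At a vertex, say
that a move scores its weight plus the value of the child to which it leads. Call a vertex or a move
\emph{bad} if its value or score exceeds $x+c$ in the first game and is at most $x$ in the second one.
If a minimising vertex is bad, then one of its moves is bad and all the other moves score more than
$x+c$ in the first game. If a maximising vertex is bad, then one of its moves is bad and all the other
moves score at most $x$ in the second game. By a union bound and the independence of the subtrees,
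\begin{equation*}
  p_{n+1}\leq b^2(1-\mu*Au_n')^{b-1}\cdot\mu*\big((\mu*u_n(\cdot+c))^{b-1}\cdot\mu*p_n\big).
\end{equation*}
On $\Lambda_{n+1}$ the right-hand side involves $p_n$, $u_n(\cdot+c)$ and $u_n'$ only on $\Lambda_n$.
Put $F=1-\mu*\psi$ and
\begin{equation*}
  \cK f=b^2F^{b-1}\cdot\mu*\big((\mu*\ph(\cdot+c))^{b-1}\cdot\mu*f\big).
\end{equation*}
For any $\zeta>0$ and all large $n$ the hypothesis gives
\begin{equation}\label{eq:prec}
  p_{n+1}\leq\cK p_n+\zeta\sup_{\Lambda_n}p_n\qquad\text{on }\Lambda_{n+1}.
\end{equation}

We now construct a strict supersolution for $\cK$. Let $w=\ph-\ph(\cdot+c)$ and
$\Delta=F(\cdot+c)-F$. By the convexity of $u\mapsto u^b$,
\begin{equation*}
  \Delta=\mu*\big(\psi-\psi(\cdot+c)\big)\geq b\,\mu*\big((\mu*\ph(\cdot+c))^{b-1}\cdot\mu*w\big).
\end{equation*}
Since $\ph=1-F^b$, we have $w=(F+\Delta)^b-F^b$. Thus $w\geq bF^{b-1}\Delta+\Delta^b$ and
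$w\leq b\Delta$. Consequently
\begin{equation*}
  \cK w\leq bF^{b-1}\Delta\leq w-(w/b)^b .
\end{equation*}
Moreover $\cK1\leq b^2\min\{\mu*\mu*\ph,F\}$. So $\cK1\leq b^2$ everywhere and $\cK1\leq1/2$ outside a
bounded interval $J$. As $c$ is admissible, $\eta=b^{-2}\inf_J(w/b)^b$ is positive. Put $q=w+\eta$, so
that $\eta\leq q\leq2$. On $J$ we have $\cK q\leq w$, and outside $J$ we have $\cK q\leq w+\eta/2$. In
both cases $\cK q\leq q-\eta/2$.

Take $\zeta=\eta/8$ in~\eqref{eq:prec}. If $n$ is large and $p_n\leq Mq$ on $\Lambda_n$, then
\begin{equation*}
  p_{n+1}\leq M(q-\eta/4)\leq M(1-\eta/8)\,q\qquad\text{on }\Lambda_{n+1}.
\end{equation*}
The bound $p_n\leq q/\eta$ always holds, so the lemma follows by induction.
\end{proof}

\section{Proofs}\label{sec:proofs}

We keep working in the moving frame. Let $\{\xi_v\}$ be iid real terminal payoffs, independent of the
weights and of $\{W_v\}$. In the proofs of Theorems~\ref{thm:general} and~\ref{thm:lattice} they are
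equal to zero. Write $V_n^\xi=\Phi_n(\xi)$, let $u_n=T^nu_0$ be its tail, and for a sign $\sigma$ put
\begin{equation*}
  \Sigma^\sigma=\Big\{s\in\RR:\ \liminf_{n\to\infty}\,\inf_{x\in G_n}
  \sigma\big(\ph_s(x)-u_n(x)\big)\geq0\Big\}.
\end{equation*}
Thus $\Sigma^+$ collects the translates of the wave which asymptotically lie above $u_n$, and
$\Sigma^-$ those which lie below. The first set is stable under increasing $s$, and the second one
under decreasing $s$.

\subsection{The general case}

\begin{lem}\label{lem:nonempty}
Under~\eqref{eq:twosided} the sets $\Sigma^+$ and $\Sigma^-$ are non-empty.
\end{lem}

\begin{proof}
Let $t=\min\{\ph(a),1-\ph(-a)\}/2$ and take $\eps$ from Lemma~\ref{lem:trap}. For large $s$ we have
$\ph_s\geq1-\eps$ on $(-\infty,s/2]$, $u_0\leq\eps$ on $(s/2,\infty)$, and $u_0\leq t$ on $s+C$. Hence
$\ph_s-u_0\geq-\eps$ on $\RR$ and $\ph_s-u_0\geq t$ on $s+C$. Lemma~\ref{lem:trap}, translated by $s$,
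shows that $s\in\Sigma^+$. In the same way $s\in\Sigma^-$ when $-s$ is large.
\end{proof}

\begin{lem}\label{lem:paths}
Assume~\eqref{eq:twosided}. Let $c$ be admissible, $s\in\Sigma^+$ and $s'\in\Sigma^-$. Then
\begin{equation*}
  \sup_{x\in G_n}\PP\big[W+s+c\leq x<V_n^\xi\big]\quad\text{and}\quad
  \sup_{x\in G_n}\PP\big[V_n^\xi\leq x<W+s'-c\big]
\end{equation*}
tend to zero exponentially fast. If $G=\RR$, then almost surely
\begin{equation}\label{eq:sandwich}
  W+s'-c\leq\liminf_{n\to\infty}V_n^\xi\leq\limsup_{n\to\infty}V_n^\xi\leq W+s+c .
\end{equation}
\end{lem}

\begin{proof}
For the first bound apply Lemma~\ref{lem:couple} with $U_n=V_n^\xi-s$, $U_n'=W$ and $y=-s-c$. For the
second one take $U_n=W$, $U_n'=V_n^\xi-s'$ and $y=-s'$. If $G=\RR$, the Borel--Cantelli lemma shows
that almost surely, for every rational $x$, both events occur for only finitely many $n$. This
gives~\eqref{eq:sandwich}.
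\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A wave exists by Proposition~\ref{prop:wave}. If~\eqref{eq:twosided} fails, the assertion about $V_n$
follows from Lemma~\ref{lem:onesided}. Otherwise take $G=\RR$, a large $c$, and $s,s'$ provided by
Lemma~\ref{lem:nonempty}. Then~\eqref{eq:sandwich} gives the assertion with $c_0=s-s'+2c$. The wave
fixed in Section~\ref{sec:waves} was arbitrary. So the speed of every wave is the limit of $V_n/n$ in
the original frame.
\end{proof}

\subsection{The non-resonant case}\label{sec:nonres}

In this subsection the hypotheses of Theorem~\ref{thm:nonlattice} or of Theorem~\ref{thm:lattice} are
in force. In particular~\eqref{eq:twosided} holds, $\ph$ is strictly decreasing and every $c>0$ is
admissible. We will use Assumption~\ref{as:nr} once more, through the following observation:
\begin{equation}\label{eq:once}
  \text{for each $d\in\RR$ there is at most one $k\geq1$ with $\PP[S_k=d]>0$.}
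\end{equation}
Indeed, an atom of $S_k$ is a sum of $2k$ atoms of $\mu$. Suppose that $d$ is an atom of both $S_k$
and $S_{k'}$ with $k\neq k'$. Subtracting the two sums and dividing by $2(k-k')$ represents $0$ as a
rational affine combination of atoms of $\mu$.

\begin{prop}\label{prop:slide}
The numbers $s^+=\inf\Sigma^+$ and $s^-=\sup\Sigma^-$ are finite and equal.
\end{prop}

\begin{proof}
If $s'>s$, then $\ph_{s'}-\ph_s$ is bounded away from zero on $[0,1]$, and this interval meets every
$G_n$. So we cannot have $s'\in\Sigma^-$ and $s\in\Sigma^+$. Together with Lemma~\ref{lem:nonempty}
this gives $-\infty<s^-\leq s^+<\infty$. Suppose that $s^+-s^-=6h>0$, and let $s_0=(s^++s^-)/2$.

We first show that at every time there is a margin on one of the two sides. Pick
$x_n\in G_n\cap[0,1)$. If $u_n(x_n)\leq\ph_{s_0}(x_n)$, we say that $n$ is of type $+$ and put
$I_n=[x_n,x_n+h]$. Otherwise $n$ is of type $-$ and $I_n=[x_n-h,x_n]$. Let
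\begin{equation*}
  t=\inf\big\{\ph(y-h)-\ph(y):\ -s_0\leq y\leq-s_0+1+h\big\}>0 .
\end{equation*}
If $n$ is of type $+$, $x\in I_n$ and $s\geq s_0+2h$, then
\begin{equation*}
  \ph_s(x)\geq\ph(x_n-s_0-h)\geq\ph_{s_0}(x_n)+t\geq u_n(x)+t .
\end{equation*}
The same computation works for type $-$ and $s\leq s_0-2h$. Hence
\begin{equation}\label{eq:margin}
  \sigma(\ph_s-u_n)\geq t\ \text{ on }I_n\qquad
  \text{if $n$ is of type $\sigma$ and $|s-s^\sigma|\leq h$.}
\end{equation}

Take $\eps$ and $c_2$ from Lemma~\ref{lem:trap2} for these $t,h$ and for $M=|s^+|+|s^-|+h+1$. Let
$w_1,\ldots,w_N$ be the atoms of $W$ of mass at least $\eps/4$; there may be none.
By~\eqref{eq:once} there is $k_0\geq1$ such that, for all $k\geq k_0$,
\begin{equation*}
  c_2\lambda^k\leq\eps/2\qquad\text{and}\qquad\PP[S_k=w_i-w_j]=0\ \text{ for all }i,j .
\end{equation*}
Two of the times $n$, $n+k_0$, $n+2k_0$ always have the same type. So we can fix $k\in\{k_0,2k_0\}$
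and a sign $\sigma$ such that $n$ and $n+k$ are both of type $\sigma$ for infinitely many $n$.

Now choose $\eta\in(0,h)$ and put
\begin{equation*}
  s=s^\sigma-\sigma\eta,\qquad s'=s^\sigma+\sigma\eta,\qquad
  \Gamma=\bigcup_{i\leq N}\,[s^\sigma+w_i-\eta,\ s^\sigma+w_i+\eta].
\end{equation*}
Then $s'\in\Sigma^\sigma$ and $s\notin\Sigma^\sigma$. If $\eta$ is small enough, then
\begin{align}
  |\ph_s(x)-\ph_{s'}(x)|&\leq\eps/2\qquad\text{for }x\notin\Gamma,\label{eq:offgamma}\\
  b^{2k}\,\PP[x-S_k\in\Gamma]&\leq\eps/2\qquad\text{for }x\in\Gamma.\label{eq:ongamma}
\end{align}
For~\eqref{eq:offgamma} note that the law of $W$ with the atoms $w_i$ removed gives mass at most
$\eps/2$ to every sufficiently short interval. The probability in~\eqref{eq:ongamma} is at most
$\sum_{i,j}\PP[|S_k-w_i+w_j|\leq2\eta]$, which tends to zero with $\eta$ by the choice of $k$.

Since $s'\in\Sigma^\sigma$, it follows from~\eqref{eq:offgamma} that for all large $m$
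\begin{equation}\label{eq:outside}
  \sigma(\ph_s-u_m)\geq-\eps\qquad\text{on }G_m\setminus\Gamma .
\end{equation}
Fix a large $n$ such that $n$ and $n+k$ are of type $\sigma$. Let $z=\ph_s$ at those points of
$\Gamma$ at which $\sigma(\ph_s-u_n)<0$, and let $z=u_n$ elsewhere. By~\eqref{eq:margin}
and~\eqref{eq:outside}, Lemma~\ref{lem:trap2} applies to $z$ with $I=I_n$ and $x_0=x_n$. It gives
$\sigma(\ph_s-T^kz)\geq-\eps/2$ on $G_{n+k}$. The functions $z$ and $u_n$ differ only on $\Gamma$, so
by~\eqref{eq:lip} and~\eqref{eq:ongamma} we have $|T^kz-u_{n+k}|\leq\eps/2$ on $\Gamma$. Combining this
with~\eqref{eq:outside} for $m=n+k$, we obtain
\begin{equation*}
  \sigma(\ph_s-u_{n+k})\geq-\eps\qquad\text{on all of }G_{n+k}.
\end{equation*}
As $n+k$ is of type $\sigma$, we may use~\eqref{eq:margin} and Lemma~\ref{lem:trap2} again, now with
$z=u_{n+k}$. This yields $s\in\Sigma^\sigma$, a contradiction.
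\end{proof}

Denote the common value of $s^+$ and $s^-$ by $s(\xi)$. It is a deterministic number.

\begin{proof}[Proof of Theorem~\ref{thm:nonlattice}]
In~\eqref{eq:sandwich} let $s\downarrow s(\xi)$, $s'\uparrow s(\xi)$ and $c\downarrow0$ along
sequences. This gives $V_n^\xi\to W+s(\xi)$ a.s. Hence the convergence statements hold with
$V_\infty=W+s(0)$ and $s=s(\xi)-s(0)$. The tail of $V_\infty$ is $\ph_{s(0)}$, which is strictly
decreasing. Let $\widetilde\ph$ be any travelling wave. By Theorem~\ref{thm:general} it has speed zero
in the moving frame. If the $\xi_v$ have tail $\widetilde\ph$, then so does $V_n^\xi$ for every $n$.
Therefore $\widetilde\ph=\ph_{s(\xi)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $V_\infty=W+s(0)$ and fix $\eta,M>0$. Apply Lemma~\ref{lem:paths} with $c=\eta/2$,
$s=s(0)+\eta/2$ and $s'=s(0)-\eta/2$. The set $G_n\cap[-M,M]$ has at most $2M+1$ elements. So by the
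Borel--Cantelli lemma, almost surely for all large $n$ and all $x\in G_n\cap[-M,M]$,
\begin{equation*}
  x\geq V_\infty+\eta\ \Longrightarrow\ V_n\leq x,\qquad\quad
  x<V_\infty-\eta\ \Longrightarrow\ V_n>x .
\end{equation*}
This holds simultaneously for all rational $\eta$ and $M$. Take $M>|V_\infty|+\eta+1$. Use the first
implication with $x=\lceil V_\infty+n\gamma+\eta\rceil-n\gamma$ and the second one with
$x=\lceil V_\infty+n\gamma-\eta\rceil-1-n\gamma$. In the original frame $V_n$ is an integer, and the
two conclusions are the asserted inequalities.
\end{proof}

\subsection{The resonant example}

We return to the original frame. The idea is that for the Bernoulli law the front advances by one unit
every two rounds, and that this periodic motion survives small perturbations of the law.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $p=(\log b)/b$, $\delta=b^{-3}$ and $H=\ind_{(-\infty,0)}$. All asymptotic relations refer to
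$b\to\infty$. Put $Q=AB$, and let $A_0,B_0,Q_0$ be the corresponding operators for $\mu_0$. We claim
that for large $b$ every $z\colon\RR\to[0,1]$ with $\|z-H\|_\infty\leq\delta$ satisfies
\begin{equation}\label{eq:cycle}
  1/4\leq Q_0z\leq1/2\ \text{ on }[0,1),\qquad\|Q_0^2z-H(\cdot-1)\|_\infty\leq\delta/2 .
\end{equation}
By monotonicity it is enough to prove the upper bounds for $z=\max\{H,\delta\}$ and the lower bounds
for $z=(1-\delta)H$. These functions and their images are constant on each interval $[j,j+1)$,
$j\in\ZZ$, and $\mu_0*z(j)=pz(j-1)+(1-p)z(j)$.

Let $z=\max\{H,\delta\}$. Then $B_0z(0)\leq1-(1-p-\delta)^b=1-(1+o(1))/b$ and $B_0z(j)\leq b\delta$ for
$j\geq1$. Hence $z_1=Q_0z$ satisfies
\begin{equation*}
  z_1(0)\leq e^{-1}+o(1)\leq1/2,\qquad z_1(j)\leq(p+b\delta)^b\leq\delta\quad\text{for }j\geq1 .
\end{equation*}
In the next round $B_0z_1(1)\leq1-(1-p/2-\delta)^b=1-(1+o(1))b^{-1/2}$ and $B_0z_1(j)\leq b\delta$ for
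$j\geq2$. Thus $Q_0z_1(1)\leq\exp\{-(1+o(1))\sqrt b\}$ and $Q_0z_1(j)\leq(p+b\delta)^b$ for $j\geq2$.
Both bounds are smaller than $\delta/2$.

Let $z=(1-\delta)H$. For $j\leq0$ we have $B_0z(j)\geq1-(1-p(1-\delta))^b=1-(1+o(1))/b$, and so
$Q_0z(j)\geq e^{-1}-o(1)\geq1/4$. It follows that $Q_0^2z(j)\geq1-b(3/4)^b\geq1-\delta/2$ for $j\leq0$.
This proves~\eqref{eq:cycle}.

For all $z,z'\colon\RR\to[0,1]$ we have $\|Az-A_0z'\|_\infty\leq b(\|z-z'\|_\infty+b^{-8})$, and the
same bound holds for $B$. Therefore $\|Q^iz-Q_0^iz\|_\infty\leq2b^{-4}\leq\delta/2$ for $i=1,2$. Now let
$Y_n=\min_{i\leq b}(X_i+V_n^{(i)})$, where the $V_n^{(i)}$ are copies of $V_n$, independent of each
other and of the $X_i$. The tail of $Y_n$ is $\psi_n=AT^nH$. We have $\psi_{n+1}=Q\psi_n$ and
$\|\psi_0-H\|_\infty\leq p^b+b^{-7}\leq\delta$. By~\eqref{eq:cycle} and induction, for all $n$,
\begin{equation*}
  \|\psi_{2n}-H(\cdot-n)\|_\infty\leq\delta,\qquad1/5\leq\psi_{2n+1}\leq3/5\ \text{ on }[n,n+1).
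\end{equation*}
Hence $\PP[Y_{2n}=n]\geq1-2\delta$, whereas $Y_{2n+1}$ falls in any given interval of length $1/2$ with
probability at most $4/5$.

If $V_n-a_n$ converged in law to a real random variable, then so would $Y_n-a_n$. Along even times we
see that the limit would have an atom of mass at least $1-2\delta>4/5$. Along odd times we see that it
would give mass at most $4/5$ to every open interval of length $1/2$. This is a contradiction.
\end{proof}

\end{document}
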